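\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\F}{{\mathbf F^\bullet}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\strat}{{\mathfrak S}}
\newcommand{\T}{{\mathfrak T}}
\newcommand{\dl}{d\log}
\DeclareMathOperator{\gecc}{gecc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title{Logarithmic Polar Cycles and L\^e's Attaching Theorem for an Arbitrary Pair of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

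\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be analytic functions on a singular complex analytic space. Theorems of L\^e and Massey compare the Milnor fiber of $f$ with its slices by $g$, provided that the relative polar set is a curve. We remove this hypothesis. We show that the cohomology of the Milnor fiber modulo the slice $g=0$ is given by a functor which preserves perverse sheaves, and we compute its graded, enriched characteristic cycle. We then build the Milnor fiber from the slice, up to homotopy, with an explicit number of thimbles of each type. We also find the necessary and sufficient condition for Massey's attaching formula to hold near a point. It is symmetric in $f$ and $g$, and strictly weaker than his hypothesis.
\end{abstract}

\section{L\^e's Attaching Theorem and Massey's Generalization}

Throughout, $X$ is a closed analytic subset of an open set $\U\subseteq\C^{n+1}$, with $\0\in X$, and $f,g:(\U,\0)\to(\C,0)$ are analytic. The sets $V(f)$, $V(g)$ and the Milnor fibers $F_{f,x}$ are taken inside $X$. The empty set has dimension $-\infty$.

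For $X=\U$ and $g$ a generic linear form, L\^e \cite{Le} proved that $F_{f,\0}$ is built from $F_{f|V(g),\0}$ with $(\Gamma\cdot V(f))_\0$ cells of dimension $n$, where $\Gamma$ is the relative polar curve. Our goal is an attaching theorem, with a count, for every $X$, $f$ and $g$.

\medskip
\noindent{\bf Earlier Results}
\medskip

Fix a Whitney stratification $\strat$ of $X$, with connected strata, in which $V(f)$ and $V(g)$ are unions of strata. Let $\strat^\circ$ be the set of strata outside $V(fg)$. Let $R$ be a regular Noetherian ring of finite Krull dimension, and $\F$ a bounded $\strat$-constructible complex of $R$-modules. A stratum $S$ of dimension $d_S$, with normal slice $\mathbb N_S$ and complex link $\mathbb L_S$, has Morse modules
$$M^k_S(\F):=\hyp^{k-d_S}(\mathbb N_S,\mathbb L_S;\F).$$
It is {\it visible} if one of these is non-zero. The graded, enriched characteristic cycle is the formal sum $\gecc^k(\F)=\sum_S M^k_S(\F)[\overline{T^*_S\U}]$. In such sums, modules are taken up to isomorphism and addition is direct sum. The intersection product, extended linearly, is written $\odot$.

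If $f$ is not constant on $S$, let $|\Gamma_{f,g}(S)|$ be the projection to $\U$ of $\overline{T^*_{f|S}\U}\cap\im dg$. Massey's polar set $|\Gamma|$ is the union of these sets over the visible strata. Its one-dimensional components, weighted by intersection multiplicities and by the $M^k_S(\F)$, form the enriched cycle $\Gamma^k$. We write $\widehat\Gamma$ for the part of $\Gamma$ not contained in $V(fg)$.

\begin{thm}[Massey {\cite[3.12, 4.13, 4.15]{M}}]\label{thm:massey}
Assume that $\dim_\0V(f)\cap|\Gamma|\leq0$. Then:
\begin{enumerate}
\item $H^k(\phi_g[-1]\psi_f[-1]\F)_\0\cong(\Gamma^k\odot V(f))_\0$;
\item $\hyp^{k-1}(F_{f,\0},F_{f|V(g),\0};\F)\cong(\widehat\Gamma^k\odot V(f))_\0$;
\item for a small closed ball $B$ about $\0$, the complex $R(g,f)_*(\F|_B)$ is, near the origin of $\C^2$, complex constructible and locally constant off the discriminant.
\end{enumerate}
\end{thm}

Here the discriminant is the image of the set of $x\in B$ at which a non-trivial combination of $df$ and $dg$ lies in the micro-support $SS(\F)$. The left side of Item 1 is $\hyp^{k-1}(F_{f,\0},F_{f,\0}\cap g^{-1}(\nu);\F)$, where the Milnor fiber lies over a value $\xi$ with $0<|\xi|\ll|\nu|\ll1$.

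The other attaching theorems for these pairs that we know of also require $g$ to be generic, or to degenerate only at the origin; see \cite{Mhyp,Si,Ti} and, recently, \cite{Ha}. Without such a hypothesis, the formulas of \cite{Menr} still give $\gecc^\bullet(\phi_g[-1]\psi_f[-1]\F)$. They give no homotopy statement, and they do not treat the pair in Item 2.

\medskip
\noindent{\bf The New Results}
\medskip

Let $\iota:X-V(g)\to X$ be the inclusion. We define the {\it attaching complex}
$$\A_{f,g}(\F):=\big(\psi_f[-1]\,\iota_!\iota^*\F\big)\big|_{V(f,g)},$$
and extend it by zero when convenient. Its stalks are
$$H^k(\A_{f,g}(\F))_x\cong\hyp^{k-1}(F_{f,x},F_{f|V(g),x};\F).$$

In Section \ref{sec:log} we associate to each $S\in\strat^\circ$ an effective Lagrangian cycle
$$\Lambda_{f,g}(S)=\sum_D\ord_D(f)\,\Lambda_D.$$
The varieties $D$ replace the branches of the polar curve. Neither they nor the cycles $\Lambda_D$ change when $f$ and $g$ are exchanged. The {\it slope set} $Z(\F)\subseteq V(f,g)$ is the union of the projections of the $\Lambda_D$ that come from visible strata.

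\medskip
\noindent{\bf Main Theorem 1.} (Theorem \ref{thm:main1}) {\it For all $f$, $g$, $\F$ and $k$,
$$\gecc^k\A_{f,g}(\F)=\sum_{S\in\strat^\circ}M^k_S(\F)\,\Lambda_{f,g}(S).$$
In particular, $\A_{f,g}$ preserves perverse sheaves, and both $\A_{f,g}(\F)$ and $\A_{g,f}(\F)$ have support $Z(\F)$.}
\medskip

A {\it thimble of type $(S,j)$} is the pair $(D^e,\partial D^e)\times(\operatorname{cone}(\mathbb L_S),\mathbb L_S)$, where $D^e$ is a disk of real dimension $e=d_S-1-j$. If $S$ is open in $X$, this is an $e$-cell. We write $\lambda^j(\Lambda)$ for the $j$-dimensional polar multiplicity at $\0$ of a Lagrangian cycle $\Lambda$ (Definition \ref{def:lambda}).

\medskip
\noindent{\bf Main Theorem 2.} (Theorems \ref{thm:main2} and \ref{thm:nearby}) {\it For all $X$, $f$ and $g$, the Milnor fiber $F_{f,\0}$ is obtained from $F_{f|V(g),\0}$, up to homotopy, by attaching $\lambda^j(\Lambda_{f,g}(S))$ thimbles of type $(S,j)$ for every $S\in\strat^\circ$ and $j\geq0$. There is a corresponding statement, also without hypotheses, for the pair $(F_{f,\0},F_{f,\0}\cap g^{-1}(\nu))$.}
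\medskip

For $X=\U$, the cells in the first statement have dimensions between $n-\sigma$ and $n$, where $\sigma$ is the dimension of the slope set. As a bound valid at all points near $\0$, the resulting connectivity is optimal for each pair $(f,g)$; see Corollary \ref{cor:conn}.

\medskip
\noindent{\bf Corollary to Main Theorem 1.} (Theorem \ref{thm:iso}) {\it The formula in Item 2 of Theorem \ref{thm:massey} is defined and true at all points of $V(f,g)$ near $\0$ if and only if $\dim_\0Z(\F)\leq0$. In this case Item 3 also holds, and Item 1 extends to
$$H^k(\phi_g[-1]\psi_f[-1]\F)_\0\cong(\widehat\Gamma^k\odot V(f))_\0\oplus H^k(\psi_f[-1]\phi_g[-1]\F)_\0.$$}

The variety from which we cut the cycles $\Lambda_D$ comes from $\mathcal D$-module theory; see Ginsburg \cite{Gi}, Sabbah \cite{Sa}, and Brian\c con, Maisonobe and Merle \cite{BMM2,Mai}. The Euler characteristic form of Main Theorem 1 is close to the limit formulas of \cite{Gi,SV}, and we make no claim of novelty for that form. Morse-theoretic treatments of such limit formulas appear in \cite{MRW,FKT}. Related exactness and flatness theorems are known for Sabbah's specialization functor \cite{LMW} and for multivariate $V$-filtrations \cite{DY}. We have not determined whether, for $R=\C$, the perversity assertion can also be extracted from those theorems.

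\section{Basics of Logarithmic Polar Cycles}\label{sec:log}

We write points of $T^*\U\times\C^2$ as $(x,w,t,s)$, and let $\pi$ be the projection to $\U$.

\begin{defn}
For $S\in\strat^\circ$, let $W_S$ be the closure in $T^*\U\times\C^2$ of
$$\{(x,\ \omega+t\,\dl f+s\,\dl g,\ t,\ s)\mid(x,\omega)\in T^*_S\U,\ (t,s)\in\C^2\}.$$
\end{defn}

This is an irreducible analytic set of dimension $n+3$, stable under scaling of $(w,t,s)$. The following properties are known \cite{BMM2,Mai}; we include short proofs.

\begin{lem}\label{lem:residue}
\begin{enumerate}
\item If $(x,w,t,s)\in W_S$, then $at+bs=0$ for some integers $a,b\geq0$, where $a>0$ exactly when $f(x)=0$, and $b>0$ exactly when $g(x)=0$.
\item The conic set $W^0_S:=W_S\cap V(t,s)\subseteq T^*\U$ is isotropic. In particular, its dimension is at most $n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
On the part of $W_S$ over $S$, the canonical form $\alpha=\sum w_i\,dz_i$ equals $t\,\dl f+s\,\dl g$. Take an analytic arc in $W_S$ through the given point whose other points lie over $S$. Let $a,b$ be the orders of $f,g$ along it. The pull-back of $\alpha$ is holomorphic, so its residue $at+bs$ is zero.

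For Item 2, let $Y$ be a component of $W^0_S$. In the normalized blow-up of $W_S$ along $Y$, take an exceptional component $E$ dominating $Y$. At a generic point, $E$ is defined by a coordinate $u$, the functions $t,s$ are divisible by $u$, and $f,g$ are units times powers of $u$. So $\alpha$ is a holomorphic multiple of $du$ plus $u$ times a holomorphic form. It restricts to zero on $E$, and hence on the regular part of $Y$.
\end{proof}

Decompose the intersection cycle
\begin{equation}\label{eq:div}
W_S\cdot V(f)=C_S+\sum_D\ord_D(f)\,[D],
\end{equation}
where $D$ runs over the components on which $g$ vanishes identically. By Lemma \ref{lem:residue}, $t=0$ on $C_S$. The $D$ are the $(n+2)$-dimensional components of $W_S\cap V(f,g)$, so they are symmetric in $f$ and $g$.

Apply the residue computation to arcs transverse to each divisor over $D$ in the normalization of $W_S$. Summing with the degrees of these divisors over $D$ gives
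$$\ord_D(f)\,t+\ord_D(g)\,s=0\quad\text{on }D.$$
For dimension reasons, $D\not\subseteq W_S^0$. Therefore
$$\Lambda_D:=D\cdot V(s)=D\cdot V(t)$$
is an effective $(n+1)$-dimensional cycle in $W_S^0$, that is, a conic Lagrangian cycle. Since $D$ is stable under scaling, $\pi(|\Lambda_D|)=\pi(D)$, and this set is closed and analytic.

\begin{defn}
The {\bf logarithmic polar cycles} of $S$ are
$$\Lambda_{f,g}(S):=\sum_D\ord_D(f)\Lambda_D,\qquad\Lambda_{g,f}(S):=\sum_D\ord_D(g)\Lambda_D.$$
The {\bf slope set} of $S$ is $Z(S):=\bigcup_D\pi(D)$, and $Z(\F)$ is the union of the $Z(S)$ over the visible $S\in\strat^\circ$.
\end{defn}

In the language of \cite{Mai}, $Z(S)$ is the set where $(f,g)$ fails to be {\it sans pente} for $\overline{T^*_S\U}$.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item If $(x,w,t,s)\in W_S$, $x\in V(f,g)$ and $(t,s)\neq0$, then $x\in Z(S)$.
\item $Z(S)\subseteq V(f,g)\cap|\Gamma_{f,g}(S)|\cap|\Gamma_{g,f}(S)|$.
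\end{enumerate}
\end{lem}

\begin{proof}
In Item 1, Lemma \ref{lem:residue} gives $t\neq0$. So the point is not on $C_S$, and it lies on some $D$.

For Item 2, a generic point $(x,w,t,s)$ of $D$ has $s\neq0$, and is a limit of points $(x_i,w_i,t_i,s_i)$ over $S$. The covectors $d_{x_i}g-(g(x_i)/s_i)w_i$ lie in $T^*_{f|S}\U$ and tend to $d_xg$. As polar sets are closed, $\pi(D)\subseteq|\Gamma_{f,g}(S)|$. Now use symmetry.
\end{proof}

Thus Massey's hypothesis, for either order of the two functions, implies $\dim_\0Z(\F)\leq0$.

\begin{defn}\label{def:lambda}
Let $z_0,\dots,z_n$ be generic linear coordinates and $T$ a stratum. For $j\leq\dim T$, let $P^j(T)$ be the closure of the critical locus of $(z_0,\dots,z_j)|_T$. This is the $j$-dimensional polar variety of \cite{LT}, and it equals $\overline T$ when $j=\dim T$. For larger $j$, let $P^j(T)$ be empty. We set
$$\lambda^j\Big(\sum_Tm_T[\overline{T^*_T\U}]\Big):=\sum_Tm_T\mult_\0P^j(T).$$
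\end{defn}

\begin{exm}\label{ex:umbrella}
Take $X=\C^3$, $f=y^2-zx^2$, $g=x$ and $S=X-V(fg)$. This is the pair used in \cite[4.14]{M} to show that the discriminant theorem needs a hypothesis. On $W_S$ we have
$$2t=yw_1+2zw_2,\qquad 2t+s=xw_0+yw_1,$$
and $W_S$ projects isomorphically onto the hypersurface $x^2w_1+2yw_2=0$ in $T^*\C^3$. There is a single $D$, namely $x=y=0$. We find $\ord_Df=2$, $\ord_Dg=1$, and $s=-2zw_2$ on $D$. Hence
$$\Lambda_{f,g}(S)=2[T^*_{V(x,y)}\C^3]+2[T^*_\0\C^3],\qquad\lambda^1=\lambda^0=2.$$
\end{exm}

\section{A Morse Function on the Milnor Fiber}\label{sec:morse}

By \cite{BMM1,Pa}, $\strat$ satisfies Thom's condition $a_f$ along $V(f)$, and $a_g$ along $V(g)$. By Lemma \ref{lem:residue}, we may fix a Whitney stratification $\T$ of $V(f)$, refining the one induced by $\strat$, such that
\begin{equation}\label{eq:T}
W^0_S\cap\pi^{-1}(V(f))\ \subseteq\ T^*_\T\U:=\bigcup_{T\in\T}T^*_T\U\qquad\text{for all }S\in\strat^\circ.
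\end{equation}
The set $T^*_\T\U$ is closed, and $\A_{f,g}(\F)$ is $\T$-constructible. We identify complex covectors with real ones by taking real parts, so that $\dl h$ corresponds to $d\log|h|$.

Let $B\subseteq\U$ be a closed ball, and $r$ the squared distance from its center. Let $L\subseteq\C^{n+1}$ be an affine subspace, and $L^\perp$ its space of conormal vectors. Let $\ell$ be analytic near $B$.

\begin{defn}
A {\bf multiplier} at $x\in B\cap L$ is a triple $(c,\beta,\theta)\in\C\times\R_{\geq0}\times L^\perp$ such that $c\ell(x)\in\R_{\geq0}$, and $\beta=0$ unless $x\in\partial B$. Its {\bf covector} is $c\,d\ell+\beta\,\partial r+\theta$.

We call $(B,L,\ell)$ {\bf admissible} if, whenever the covector of a non-zero multiplier at $x$ lies in $T^*_\T\U$, we have $x\notin\partial B$ and $c\ell(x)>0$.
\end{defn}

\begin{lem}\label{lem:adm}
Let $\ell_0,\dots,\ell_j$ be analytic functions vanishing at $p\in V(f)$, with $\ell_0,\dots,\ell_{j-1}$ affine and independent. For $i=j-1$ and $i=j$, assume that $(\ell_0,\dots,\ell_i)$ is a submersion on the strata of $\T$ at each of its zeros $x\neq p$ near $p$. Then, for each small ball $B$ centered at $p$ and for generic small $\eta$, the triple
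$$\big(B,\ \{\ell_i=\eta_i\text{ for }i<j\},\ \ell_j-\eta_j\big)$$
is admissible.
\end{lem}

\begin{proof}
First let $\eta=0$, and take a multiplier at $x\in\partial B\cap T$ whose covector is conormal to $T$. If $c\ell_j(x)>0$, then on $T\cap L$ the form $d|\ell_j|$ is a non-positive multiple of $dr$ at $x$. The curve selection lemma excludes this near $p$, because both functions increase along any real analytic arc leaving $p$ on which $\ell_j\neq0$.

So $c=0$ or $\ell_j(x)=0$. Small spheres are transverse to the manifolds $T\cap V(\ell_0,\dots,\ell_i)$, so $\beta=0$. The hypothesis then gives $c=0$ and $\theta=0$. By compactness of the multipliers of norm one, the same conclusion holds on $\partial B$ for all small $\eta$.

At an interior point, a non-zero multiplier with conormal covector and $c\,(\ell_j(x)-\eta_j)=0$ makes $(\eta_0,\dots,\eta_i)$ a critical value of $(\ell_0,\dots,\ell_i)|_T$, for $i=j-1$ or $i=j$. Sard's theorem excludes this for generic $\eta$.
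\end{proof}

For the rest of this section, fix an admissible triple, and let $j$ be the codimension of $L$. Choose a large integer $m$, then a small $\delta>0$, then a small $\xi\neq0$, each depending on the previous choices. Put
$$Y:=X\cap L\cap f^{-1}(\xi),\qquad K:=Y\cap B\cap\{|g|\leq\delta\},\qquad h:=g\,\ell^m.$$

By admissibility, $L$, $L\cap\partial B$ and their intersections with $\{\ell=0\}$ are transverse to $\T$ in $B$. For small $\delta$, so are the intersections of these four sets with $\{|g|=\delta\}$. By $a_f$, all of them are transverse to the strata of $X\cap f^{-1}(\xi)$. So $K$ is a Whitney stratified space with corners.

The next lemma is the main technical point. It shows that the boundary of $K$ contributes nothing to the Morse theory of $|h|$, even arbitrarily close to $V(g)$.

\begin{lem}\label{lem:key}
Let $x\in K-V(h)$ lie in the stratum $S$. Suppose that
\begin{equation}\label{eq:rel}
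\kappa\,\dl h+\beta\,\partial r+\mu\,\dl g+\theta+t\,\dl f\ \in\ (T^*_S\U)_x,
\end{equation}
where $\kappa,\beta,\mu\geq0$, $\theta\in L^\perp$ and $t\in\C$ are not all zero, $\beta=0$ unless $x\in\partial B$, and $\mu=0$ unless $|g(x)|=\delta$. Then $x\notin\partial B$, $|g(x)|<\delta$ and $\kappa>0$. Moreover, there are only finitely many such $x$.
\end{lem}

\begin{proof}
Consider tuples $(x,c,\beta,\theta,t,s)$ in which $(c,\beta,\theta)$ is a multiplier at $x$, $t\in\C$, $s\geq0$ and $\|(c,\beta,\theta,t,s)\|=1$. Let $\mathcal E$ be the compact set of those tuples for which
$$(x,\ c\,d\ell+\beta\,\partial r+\theta,\ -t,\ -s)\in\bigcup_{S\in\strat^\circ}W_S.$$
We make three observations about the points of $\mathcal E$ with $f=0$.

(i) If $s=0$, then $x\notin\partial B$ and $c\ell>0$. Indeed, $t=0$ by Lemma \ref{lem:residue}, so (\ref{eq:T}) and admissibility apply.

(ii) For large $m$, no such point has both $ms=c\ell$ and $x\in\partial B$. Otherwise, letting $m\to\infty$, we would obtain a point with $s=0$ and $x\in\partial B$, contrary to (i).

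(iii) Fix $m$. For small $\delta$, no such point has both $ms\geq c\ell$ and $|g|=\delta$. Indeed, these points have $t=0$ by Lemma \ref{lem:residue}. A limit of them as $\delta\to0$ would have $g=t=0$, hence $s=0$ by the same lemma, hence $c\ell=0$. This contradicts (i).

Let $\mathcal E'\subseteq\mathcal E$ be the compact subset on which at least one of the following holds:
$$s=c\ell=0;\qquad ms=c\ell\text{ and }x\in\partial B;\qquad ms\geq c\ell\text{ and }|g|=\delta.$$
We have shown that $f$ does not vanish on $\mathcal E'$. So $f\neq\xi$ on $\mathcal E'$ for small $\xi$.

Given (\ref{eq:rel}), put $c=m\kappa/\ell(x)$ and $s=\kappa+\mu$. After a positive rescaling we obtain a point of $\mathcal E-\mathcal E'$ with $ms\geq c\ell$. Hence $|g(x)|<\delta$, so $\mu=0$ and $ms=c\ell$. It follows that $x\notin\partial B$ and $\kappa>0$.

Finally, consider the compact set $\mathcal E\cap\{f=\xi,\ |g|\leq\delta,\ ms=c\ell\}$. On it $s>0$, so $\ell\neq0$, and $g\neq0$ by Lemma \ref{lem:residue}. Since $\bigcup_ST^*_S\U$ is closed, the projection of this compact set is exactly the set of $x$ in the statement. This is the stratified critical locus of $h|_Y$ in the interior of $K-V(h)$. Being compact and complex analytic, it is finite.
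\end{proof}

For $S\in\strat^\circ$, let $n_S$ be the sum, over these finitely many points, of the local intersection numbers of $\overline{T^*_{S\cap Y}\U}$ with $\im\dl h$.

\begin{prop}\label{prop:morse}
\begin{enumerate}
\item Up to homotopy, $K$ is obtained from $K\cap V(h)$ by attaching $n_S$ thimbles of type $(S,j)$ for each $S\in\strat^\circ$.
\item $\hyp^{k-1-j}(K,K\cap V(h);\F)\cong\bigoplus_{S\in\strat^\circ}M^k_S(\F)^{n_S}$.
\end{enumerate}
\end{prop}

\begin{proof}
Near each critical point, add to $\log|h|$ the real part of a small generic affine function, multiplied by a cut-off function. Call the result $\rho$. In the interior of $K-V(h)$ it has only non-degenerate stratified critical points, $n_S$ of them on $S$. Near each of them it is the real part of an analytic function. We may arrange that their values are distinct, and distinct from the finitely many critical values of $\rho$ on the boundary strata of $K$. Put $K_{\leq c}:=K\cap\{\rho\leq c\}$, where $\rho=-\infty$ on $V(h)$.

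Let $x$ be any other point of $K-V(h)$. Consider $d\rho$, together with $dr$ if $x\in\partial B$, and $d|g|$ if $|g(x)|=\delta$. By Lemma \ref{lem:key}, no non-trivial non-negative combination of these forms vanishes on the stratum of $Y$ through $x$. So they are all negative on some vector tangent to that stratum.

Complex Whitney stratifications satisfy condition (w) \cite{Te}. Hence these vectors extend locally, and patch, to a rugose stratified vector field satisfying the same inequalities. Such a field has a continuous flow \cite{Ve}, and the flow does not leave $K$ in positive time. Therefore, if $[c,c']$ contains no interior critical value, $K_{\leq c'}$ deformation retracts onto $K_{\leq c}$, preserving the strata of $\strat$. In particular, the hypercohomology does not change. For $c\ll0$, subanalytic triangulation shows that $K\cap V(h)\subseteq K_{\leq c}$ is a homotopy equivalence and a hypercohomology isomorphism.

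At an interior critical point on $S$, the tangential index is $\dim_\C(S\cap Y)=d_S-1-j$. The complex link is $\mathbb L_S$, since $Y$ is a transverse slice of $X$. By stratified Morse theory \cite{GM}, the Morse data is a thimble of type $(S,j)$, and its hypercohomology in degree $k-1-j$ is $M^k_S(\F)$. This proves Item 1.

For Item 2 we must split the resulting filtration. Choose $c_0<c_1<\cdots$ separating the interior critical values, and consider the following functors on $\strat$-constructible complexes:
\begin{align*}
Q_i&:=R\Gamma(K_{\leq c_i},K\cap V(h);-)[-1-j],\\
G_i&:=R\Gamma(K_{\leq c_i},K_{\leq c_{i-1}};-)[-1-j].
\end{align*}
Then $Q_0=0$, each $H^kG_i$ is isomorphic to some $M^k_S$, and there are natural distinguished triangles $G_i\to Q_i\to Q_{i-1}\to$.

A complex is perverse exactly when its Morse modules lie in degree $0$, and $M^k_S(\F)\cong M^0_S({}^pH^k\F)$; see \cite{Menr}. So $G_i$, and by induction $Q_i$, send perverse sheaves to finitely generated modules in degree $0$. They are thus $t$-exact, and it suffices to treat a perverse $\F$. We then have exact sequences
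\begin{equation}\label{eq:ses}
0\to G_i(\F)\to Q_i(\F)\to Q_{i-1}(\F)\to0.
\end{equation}

Let $N$ be a finitely generated $R$-module. Our functors commute with $\otimes^L N$, by the projection formula on compact spaces. So the tensor product of (\ref{eq:ses}) with $N$ is the sequence (\ref{eq:ses}) for the perverse sheaf ${}^pH^0(\F\otimes^LN)$, and is again exact. Thus (\ref{eq:ses}) is pure exact with finitely presented cokernel, and it splits \cite[Theorem 7.14]{Mat}.
\end{proof}

\begin{lem}\label{lem:ident}
$\hyp^k(B\cap L,\ B\cap L\cap\{\ell=0\};\ \A_{f,g}(\F))\cong\hyp^{k-1}(K,K\cap V(h);\F)$.
\end{lem}

\begin{proof}
Let $C$ be either space of the pair on the left, and let $C_\delta:=C\cap\{|g|\leq\delta\}$. By constructibility, for small $\delta$,
$$R\Gamma(C;\A_{f,g}(\F))\cong R\Gamma(C_\delta;\psi_f[-1]\iota_!\iota^*\F).$$
The faces of $C_\delta$ are transverse to the strata of $V(f)$. By the first isotopy lemma, $X$ is locally a stratified product in which the equations of the faces are coordinates on one factor. So $\psi_f$ commutes with restriction to $C_\delta$; see \cite[\S4.3]{Sch}. Proper base change now identifies the right side with $R\Gamma(C_\delta\cap f^{-1}(\xi);\iota_!\iota^*\F)[-1]$. These isomorphisms are compatible with the inclusion between the two choices of $C$, and $V(h)=V(g)\cup V(\ell)$.
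\end{proof}

\section{The First Main Theorem}

\begin{thm}\label{thm:main1}
For all $k$,
$$\gecc^k\A_{f,g}(\F)=\sum_{S\in\strat^\circ}M^k_S(\F)\,\Lambda_{f,g}(S).$$
Consequently, $\A_{f,g}(\F)$ is perverse whenever $\F$ is perverse on $X-V(fg)$. The complexes $\A_{f,g}(\F)$ and $\A_{g,f}(\F)$ have the same micro-support, and their support is $Z(\F)$.
\end{thm}

\begin{proof}
By (\ref{eq:T}), both sides are combinations of the $\overline{T^*_T\U}$, $T\in\T$. Fix $T$ and a generic $p\in T$. Choose an analytic function $\ell_0$ vanishing at $p$ such that $\im d\ell_0$ meets $T^*_T\U$ transversely over $p$, at a smooth point of $T^*_\T\U$. Take a small ball $B$ about $p$, and $\ell=\ell_0-\eta$ with $\eta$ small and generic. By Lemma \ref{lem:adm}, $(B,\C^{n+1},\ell)$ is admissible. Lemma \ref{lem:ident} and Proposition \ref{prop:morse} give
$$M^k_T(\A_{f,g}(\F))\cong\hyp^k(B,B\cap\{\ell=0\};\A_{f,g}(\F))\cong\bigoplus_SM^k_S(\F)^{n_S}.$$
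It remains to identify $n_S$ with the coefficient of $\overline{T^*_T\U}$ in $\Lambda_{f,g}(S)$.

For $\kappa\in\C$, let
$$\Theta_\kappa:=\{(x,\ d_x\ell,\ t,\ -\kappa\ell(x))\mid x\in B,\ t\in\C\}.$$
Off $V(g)$, consider the map $(x,w,t,s)\mapsto(x,w-s\,\dl g,s)$. As $\xi$ is a stratified regular value of $f$, it sends $W_S\cdot V(f-\xi)$ finitely and with degree one onto $\overline{T^*_{S\cap Y}\U}\times\C$. The manifold $\Theta_{1/m}$ is the inverse image of the graph of $\big((\ell/m)\,\dl h,\ -\ell/m\big)$. Multiplying a $1$-form by a unit does not change its intersection numbers with a conic cycle. So, by the projection formula, $n_S$ is the degree of the part of
\begin{equation}\label{eq:count}
W_S\cdot V(f-\xi)\cdot\Theta_{1/m}
\end{equation}
which lies over $K-V(h)$.

When $f$ and $\kappa$ are small, $t$ is bounded on $W_S\cap\Theta_\kappa$. Otherwise, rescaling would give a point of $W_S$ with $f=s=0$ and $t=1$, contrary to Lemma \ref{lem:residue}. By that lemma and (\ref{eq:T}), the set $W_S\cap V(f)\cap\Theta_0$ contains at most the point $q=(p,d_p\ell,0,0)$. Hence, for small $\xi$ and $\kappa$, zero included, $W_S\cap V(f-\xi)\cap\Theta_\kappa$ is a finite set close to $q$, and conservation of number applies. Note that $\ell\neq0$ near $q$.

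Fix a large $m$. The points of (\ref{eq:count}) have $s\neq0$ and $f\neq0$, so they have $g\neq0$ by Lemma \ref{lem:residue}. As $\xi\to0$, equation (\ref{eq:div}) shows that the cycle (\ref{eq:count}) tends to
$$C_S\cdot\Theta_{1/m}+\sum_D\ord_D(f)\,D\cdot\Theta_{1/m}.$$
The points of the first term have $t=0$ and $s\neq0$, so they too have $g\neq0$. Take $\delta$ smaller than all their values of $|g|$. The points of the second term have $g=0$. Therefore, for small $\xi$,
\begin{align*}
n_S&=\sum_D\ord_D(f)\deg(D\cdot\Theta_{1/m})\\
&=\sum_D\ord_D(f)\,(D\cdot\Theta_0)_q=\big(\Lambda_{f,g}(S)\cdot\im d\ell\big)_{(p,d_p\ell)}.
\end{align*}
This is the required coefficient.

The remaining assertions follow, because perversity and micro-support are read off from the Morse modules, and $\ord_Df$ and $\ord_Dg$ are both positive.
\end{proof}

\section{Attaching Thimbles}

\begin{thm}\label{thm:main2}
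Up to homotopy, $F_{f,\0}$ is obtained from $F_{f|V(g),\0}$ by attaching, for $j=n,n-1,\dots,0$ in this order, $\lambda^j(\Lambda_{f,g}(S))$ thimbles of type $(S,j)$ for each $S\in\strat^\circ$.
\end{thm}

\begin{proof}
We may assume that $f$ is not identically zero near $\0$. Choose generic linear coordinates, a small ball $B$ about $\0$, and a generic small $\eta\in\C^{n+1}$. Let $L_j:=\{z_i=\eta_i\text{ for }i<j\}$. By Bertini's theorem and Lemma \ref{lem:adm}, the triples $(B,L_j,z_j-\eta_j)$, $0\leq j\leq n$, are admissible. Choose $m,\delta,\xi$ which work for all of them, and let $K_j$ and $h_j$ be the corresponding spaces and functions. For small $\xi$, the set $K_{n+1}:=K_0\cap\{\eta\}$ is empty.

We have $K_0\cap V(g)=F_{f|V(g),\0}$. Also, $K_0$ is a deformation retract of $F_{f,\0}$. Indeed, by curve selection, no non-trivial non-negative combination of $d|g|$ and $dr$ vanishes on a stratum of $\T$ at a point of $B-V(g)$. By compactness and $a_f$, the same holds on the strata of $X\cap f^{-1}(\xi)$ in $B\cap\{|g|\geq\delta\}$. A vector field as in Proposition \ref{prop:morse} then gives a stratum-preserving retraction.

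Now filter $K_0$ by the spaces $(K_0\cap V(g))\cup K_j$. Since
$$K_j\cap V(h_j)=(K_j\cap V(g))\cup K_{j+1},$$
Proposition \ref{prop:morse} shows that the $j$-th space is obtained from the $(j+1)$-st by attaching some number $n_{S,j}$ of thimbles of each type $(S,j)$.

To find these numbers, take $R=\Z$. Write $\A=\A_{f,g}(\F)$ and $\chi_S(\F)=\sum_k(-1)^k\operatorname{rank}M^k_S(\F)$. By Proposition \ref{prop:morse} and Lemma \ref{lem:ident},
$$\sum_Sn_{S,j}\,\chi_S(\F)=(-1)^j\chi(B\cap L_j,B\cap L_{j+1};\A).$$
We compute the right side with the Morse function $|z_j-\eta_j|$ on $V(f)\cap B\cap L_j$. Admissibility excludes boundary contributions, as in Proposition \ref{prop:morse}. The critical points on $T$ are the points of $P^j(T)\cap L_j$. For generic coordinates and $\eta$, they are non-degenerate and number $\mult_\0P^j(T)$; see \cite{LT,Te}. So, by Theorem \ref{thm:main1}, the right side is
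$$\sum_T\chi_T(\A)\mult_\0P^j(T)=\sum_S\lambda^j(\Lambda_{f,g}(S))\,\chi_S(\F).$$

Let $\F$ run over the constant sheaves on closures of strata. The resulting matrix of numbers $\chi_S(\F)$ is triangular with diagonal entries $\pm1$. Hence $n_{S,j}=\lambda^j(\Lambda_{f,g}(S))$.
\end{proof}

\begin{cor}\label{cor:conn}
Suppose that $X-V(fg)$ is smooth of pure dimension $d+1$, and take its connected components as the strata in $\strat^\circ$. Let $\Lambda=\sum_S\Lambda_{f,g}(S)$ and $\sigma=\dim_\0\pi(|\Lambda|)$.
\begin{enumerate}
\item Up to homotopy, $F_{f,\0}$ is obtained from $F_{f|V(g),\0}$ by attaching $\lambda^j(\Lambda)$ cells of dimension $d-j$, for $0\leq j\leq\sigma$.
\item The pairs $(F_{f,x},F_{f|V(g),x})$ are $k$-connected for all $x\in V(f,g)$ near $\0$ if and only if $k<d-\sigma$. In particular, this property is symmetric in $f$ and $g$.
\end{enumerate}
\end{cor}

\begin{proof}
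Item 1 is a special case of the theorem. Applied at nearby points, it gives the sufficiency in Item 2. By Theorem \ref{thm:main1}, $\A_{f,g}(\Z_X[d+1])$ is perverse with support $\pi(|\Lambda|)$. At a generic point $x$ of a $\sigma$-dimensional component, its stalk is non-zero in degree $-\sigma$. So $H^{d-\sigma}(F_{f,x},F_{f|V(g),x})\neq0$.
\end{proof}

\begin{exm}
In Example \ref{ex:umbrella}, the slice consists of two points, and we attach two $1$-cells and two $2$-cells. This agrees with the fact that the Milnor fiber of $y^2-zx^2$ has the homotopy type of a $2$-sphere.
\end{exm}

We turn to the pair in Item 1 of Theorem \ref{thm:massey}. The ordinary characteristic cycle of $\phi_g[-1]\psi_f[-1]\F$ depends only on the stalk Euler characteristics of $\F$ off $V(f)$, and depends on them linearly. So it has the form
$$\sum_{S\not\subseteq V(f)}\chi_S(\F)\,\Phi(S)$$
for unique Lagrangian cycles $\Phi(S)$, which are computed in \cite{Menr}. If Massey's hypothesis holds for all strata, then $\Phi(S)=(\Gamma_{f,g}(S)\cdot V(f))_\0[T^*_\0\U]$ near $\0$.

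The following result is in the spirit of the handle decompositions of \cite{Mle}. Its proof is a variant of the L\^e--Iomdine trick.

\begin{thm}\label{thm:nearby}
For all $X$, $f$ and $g$, and for $0<|\xi|\ll|\nu|\ll1$, the Milnor fiber $F_{f,\0}$ over $\xi$ is obtained from $F_{f,\0}\cap g^{-1}(\nu)$, up to homotopy, by attaching $\lambda^j(\Phi(S))$ thimbles of type $(S,j)$ for each $j$ and each $S\not\subseteq V(f)$.
\end{thm}

\begin{proof}
For $x\in V(f,g)$ near $\0$, $0<\nu<\epsilon$ and $\xi>0$, consider the pair formed by
$$X\cap B_{\sqrt{\epsilon^2-\nu^2}}(x)\cap f^{-1}(\xi)$$
and its intersection with $g^{-1}(\nu)$. For $\xi\ll\nu\ll\epsilon\ll1$, this is the pair of the theorem at $x$. The slight change of radius is harmless, since the intermediate spheres are transverse to the strata of both spaces.

By Hardt's triviality theorem, the parameter space has a finite subanalytic partition such that the family of pairs is trivial over each piece, compatibly with $\strat$. Let $u(x,\epsilon,\nu)>0$ be the largest $u\leq1$ such that the segment $0<\xi<u$ lies in one piece. This function is globally subanalytic, and such functions have uniform growth exponents. That is, there is an integer $M$ such that, for every $(x,\epsilon)$, we have $u(x,\epsilon,\nu)>\nu^M$ for all small $\nu$. For both facts, see \cite[\S4]{DM}. We may thus take $\xi=\nu^M$.

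Let
$$X':=\{(x,\tau)\in X\times\C\mid f(x)=\tau^M\},\qquad f':=\tau,\qquad g':=g-\tau.$$
Our pair at $x$ is now exactly $(F_{f',(x,0)},F_{f'|V(g'),(x,0)})$. Off $V(f')$, the map $X'\to X$ is a local isomorphism. So we may take, as the strata $S'$ outside $V(f'g')$, the components of the inverse images of the strata $S$ with $V(g')$ removed. Each $S'$ has the dimension and complex link of the stratum $S$ below it.

Let $\mathbf F'$ be the pull-back of $\F$. The complexes $\A_{f',g'}(\mathbf F')$ and $\phi_g[-1]\psi_f[-1]\F$ have the same stalk Euler characteristics near $\0$, and hence the same characteristic cycle. As $\F$ is arbitrary, Theorem \ref{thm:main1} shows that $\sum_{S'\text{ over }S}\Lambda_{f',g'}(S')$ is the cycle corresponding to $\Phi(S)$ under $\U\times\{0\}\subseteq\U\times\C$. Now apply Theorem \ref{thm:main2} to $(X',f',g')$.
\end{proof}

\section{Isolated Slopes and the Discriminant}

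\begin{thm}\label{thm:iso}
The following conditions are equivalent:
\begin{enumerate}
\item[a.] $\dim_\0Z(\F)\leq0$;
\item[b.] $\hyp^*(F_{f,x},F_{f|V(g),x};\F)=0$ for all $x\in V(f,g)-\{\0\}$ near $\0$;
\item[c.] $\hyp^*(F_{g,x},F_{g|V(f),x};\F)=0$ for all $x\in V(f,g)-\{\0\}$ near $\0$;
\item[d.] $\dim_\0V(f)\cap|\widehat\Gamma|\leq0$ and, for all $k$ and all $x\in V(f,g)$ near $\0$,
$$\hyp^{k-1}(F_{f,x},F_{f|V(g),x};\F)\cong(\widehat\Gamma^k\odot V(f))_x.$$
\end{enumerate}
When they hold, so does Item 3 of Theorem \ref{thm:massey}, and
$$H^k(\phi_g[-1]\psi_f[-1]\F)_\0\cong(\widehat\Gamma^k\odot V(f))_\0\oplus H^k(\psi_f[-1]\phi_g[-1]\F)_\0.$$
\end{thm}

\begin{proof}
Conditions a, b and c are equivalent by Theorem \ref{thm:main1}, and d clearly implies b. Assume a, and work near $\0$.

{\it Step 1: $|\widehat\Gamma|\cap V(f)\subseteq\{\0\}$.} Off $V(f)$, the function $f$ is a stratified submersion, so there $\overline{T^*_{f|S}\U}=\overline{T^*_S\U}+\C\,df$ \cite[4.8]{M}. Hence over each point of $|\Gamma|-V(fg)$ there is a point $(x,0,t,s)\in W_S$, with $S$ visible and $\|(t,s)\|=1$. This persists over the closure $|\widehat\Gamma|$. Since $V(f)\cap|\Gamma|\subseteq V(g)$ \cite[3.10]{M}, Lemma \ref{lem:Z} gives $|\widehat\Gamma|\cap V(f)\subseteq Z(\F)$. In particular, $|\widehat\Gamma|$ is a curve or is empty.

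{\it Step 2: if $x_i\to x\in V(f,g)-\{\0\}$, then every limit of covectors in $SS_{x_i}(\F)+\C\,df+\C\,dg$ lies in $T^*_\T\U$.} By approximation, we may assume that these covectors lie in $T^*_S\U+\C\,df+\C\,dg$ for a single visible $S$. If $S\subseteq V(fg)$, the claim follows from $a_f$, $a_g$ or Whitney's condition (a). Otherwise the covectors lift to points $(x_i,w_i,t_i,s_i)\in W_S$. We must have $(t_i,s_i)\to0$. If not, rescaling a subsequence and applying Lemma \ref{lem:Z} would give $x\in Z(S)$. Now use (\ref{eq:T}).

{\it Step 3: the discriminant.} From here on we follow the argument of \cite{M}. Small spheres about $\0$ are transverse to $\T$. So Step 2 and compactness give
\begin{equation}\label{eq:shell}
\partial r\notin SS(\F)+\C\,df+\C\,dg
\end{equation}
on a shell around $\partial B$, wherever $|f|$ and $|g|$ are small enough. By \cite[Proposition 8.5.8]{KS}, $\mathbf G:=R(g,f)_*(\F|_B)$ is complex constructible near the origin.

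On $\partial B$ we have $SS(\F|_B)\subseteq SS(\F)+\R\,\partial r$. So, by (\ref{eq:shell}), a combination of $df$ and $dg$ which lies in $SS(\F|_B)$ already lies in $SS(\F)$. The micro-support estimate for proper direct images now shows that $\mathbf G$ is locally constant off the discriminant. The discriminant is contained in the union of the two axes and the image of $|\widehat\Gamma|$.

{\it Step 4: the formulas.} Let $\mathbf G_\xi$ be the restriction of $\mathbf G[-1]$ to the disk $\mathbb D=\{|v|\leq\delta\}\times\{\xi\}$, with $0<|\xi|\ll\delta$. By the retraction in the proof of Theorem \ref{thm:main2}, $R\Gamma(\mathbb D;\mathbf G_\xi)\cong R\Gamma(F_{f,\0};\F)[-1]$. As for any constructible complex on a disk, for each $c_0\in\mathbb D$,
$$\hyp^k(\mathbb D,c_0;\mathbf G_\xi)\cong\bigoplus_{c\neq c_0}H^k(\phi_{v-c}[-1]\mathbf G_\xi)_c.$$

We compute the summands by proper base change. By (\ref{eq:shell}), those with $c\neq0$ come only from the points $p\in|\widehat\Gamma|\cap f^{-1}(\xi)$. Item 1 of Theorem \ref{thm:massey} applies at each such $p$, so their sum is
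$$\bigoplus_p(\widehat\Gamma^k\odot V(f-\xi))_p\cong(\widehat\Gamma^k\odot V(f))_\0.$$
The faces of $B\cap f^{-1}(\xi)$ are transverse to the strata of $V(g)$, so $\phi_g$ commutes with restriction to this set. The summand with $c=0$ is therefore $H^k(\psi_f[-1]\phi_g[-1]\F)_\0$.

Taking $c_0=0$ gives d at the origin; at nearby points both sides of d vanish. Taking $c_0=\nu$, with $|\xi|\ll|\nu|<\delta$, gives the last formula.
\end{proof}

Under Massey's hypothesis, the summand with $c=0$ is the contribution of the branches of $\Gamma$ inside $V(g)$, and the last formula reduces to Item 1 of Theorem \ref{thm:massey}. The final example shows that condition a is strictly weaker than his hypothesis.

\begin{exm}
Let $X=\C^{n+1}$ with $n\geq3$, and take constant coefficients. Let $f$ and $g$ be products of $d\geq2$ and $e\geq2$ generic linear forms. The polar set contains the critical locus of $g$, which meets $V(f)$ in dimension $n-2$. So Massey's hypothesis fails, and by symmetry it fails for $(g,f)$ too.

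Near a point of $V(f,g)-\{\0\}$, however, $f$ and $g$ are products of disjoint sets of local coordinates. On $W_S$ we then have $t=z_iw_i$ for each coordinate $z_i$ dividing $f$. So $t$ vanishes over $V(f)$, and no component $D$ lies over such a point. Hence $Z(\F)\subseteq\{\0\}$, and Theorem \ref{thm:iso} applies.

By Corollary \ref{cor:conn}, $F_{f,\0}$ is obtained from $F_{f|V(g),\0}$ by attaching only $n$-cells. The difference of these two spaces has the Euler characteristic of a $d$-fold cover of the complement of $d+e$ generic hyperplanes in $\mathbb P^n$. So the number of cells is $d\binom{d+e-2}{n}$.
\end{exm}

\end{document}
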